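\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title[Spacings for the \v Seba billiard]{The distribution of spacings between the energy levels of the \v Seba billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider a rectangular billiard with a strongly coupled point scatterer. For a residual set of rectangles we prove that, along a subsequence, the level spacings follow the intermediate law predicted by Bogomolny, Gerland and Schmit. This holds for every coupling constant, and for all rational and almost all positions of the scatterer.
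\end{abstract}
\subjclass[2020]{Primary 81Q50. Secondary 11P21, 60G55.}
\keywords{Point scatterer, level spacings, intermediate statistics, Gaussian primes.}
\maketitle

\section{Introduction}

The \v Seba billiard \cite{S90} is a rectangle with a point scatterer in its interior. It is a standard model for the passage from integrability to chaos in quantum mechanics. The levels of a generic empty rectangle are expected to be Poissonian \cite{BT77}, whereas \v Seba found numerically that the scatterer makes them repel. Shigehara \cite{Sh94} observed that the repulsion survives at high energy only under strong coupling, that is, when the parameter of the scatterer is renormalized logarithmically.

Bogomolny, Gerland and Schmit \cite{BGS01} and Bogomolny, Giraud and Schmit \cite{BGS02} computed the statistics of the strongly coupled billiard on the assumption that the unperturbed levels may be replaced by independent random points. The spacing law they obtained is called intermediate: it combines level repulsion with an exponential tail. See the survey \cite{U12} for the history of this prediction.

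The rigorous results concern other regimes. For a fixed scatterer on a two-dimensional torus, Rudnick and Uebersch\"ar \cite{RU14} proved that the perturbed and unperturbed spacing laws agree if either exists. On the cubic three-dimensional torus, Kurlberg \cite{K18} proved level repulsion, and Lutsko \cite{L26} recently identified the spacing law through a random meromorphic function built from congruence densities. For empty rectangles the pair correlation is Poissonian under a Diophantine condition \cite{EMM05} (see also \cite{Sa97}), but this does not determine the spacings. To our knowledge, the intermediate law has not been established for any rectangle, even along a subsequence.

We work with \v Seba's original model. For $\alpha>0$, the rectangle $[0,\pi/\sqrt\alpha]\times[0,\pi]$ has Dirichlet eigenvalues $\lambda_{mn}=\alpha m^2+n^2$, $m,n\ge1$, of density $\rho=\pi/(4\sqrt\alpha)$. Given $\xi\in(0,1)^2$, we place the scatterer at $(\pi\xi_1/\sqrt\alpha,\pi\xi_2)$ and put
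\[
w_{mn}=(1-\cos2\pi m\xi_1)(1-\cos2\pi n\xi_2).
\]
Counting lattice points and summing geometric progressions gives
\begin{equation}\label{weyl}
\sum_{\lambda_{mn}\le x}w_{mn}=\rho x+O(\sqrt x+1),
\end{equation}
locally uniformly in $\alpha$ and $\xi$. Hence for $\lambda>0$ we may define
\[
F(\lambda)=\lim_{B\to\infty}\bigg(\frac1\rho\sum_{\lambda_{mn}\le B}\frac{w_{mn}}{\lambda_{mn}-\lambda}-\log\frac B\lambda\bigg).
\]
The new eigenvalues of a fixed self-adjoint extension solve $F(\lambda)=\log\lambda+\text{const}$, and strong coupling removes the logarithm \cite[Section 3]{U12}. Thus the {\bf levels with coupling constant $\kappa\in\R$} are the solutions of $F(\lambda)=\kappa$. Between consecutive poles $F$ increases from $-\infty$ to $+\infty$, so there is exactly one level. Let $\lambda_1<\lambda_2<\cdots$ be the levels above the first pole, and let
\[
\mu(\mathcal N,\alpha,\xi,\kappa)=\frac1{\mathcal N}\sum_{i\le\mathcal N}\delta_{\rho(\lambda_{i+1}-\lambda_i)}.
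\]

Next we describe the predicted limit. Let $\nu_\xi$ be the law of $(1-\cos2\pi u_1)(1-\cos2\pi u_2)$, where the $u_i$ are independent and uniform on the closures of $\Z\xi_i$ in $\R/\Z$. Let $(t_j)$ be a Poisson process of intensity one on $\R$, with independent marks $w_j$ of law $\nu_\xi$. Almost surely
\[
f(t)=\lim_{B\to\infty}\sum_{|t_j|\le B}\frac{w_j}{t_j-t}
\]
exists away from the poles. The solutions of $f(t)=\kappa$ form a stationary simple point process of intensity $p_\xi=\nu_\xi((0,4])$. The {\bf intermediate law} $P_{\xi,\kappa}$ is the distribution of its typical (Palm) gap.

\begin{theorem}\label{main}
There is a residual set of $\alpha>0$ for each of which one can find a sequence $\mathcal N_j\to\infty$ with the following property. For every rational $\xi\in(0,1)^2$, and for almost every $\xi\in(0,1)^2$,
\[
\mu(\mathcal N_j,\alpha,\xi,\kappa)\longrightarrow P_{\xi,\kappa}\quad\text{weakly, for {\bf every} }\kappa\in\R.
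\]
\end{theorem}

On a residual set the passage to a subsequence cannot be avoided, for the reason noted in \cite{Sa97}. For rational $\alpha$ there are only $o(x)$ distinct eigenvalues up to $x$, so for irrational $\alpha$ close enough to a rational most spacings up to $x$ are nearly zero. We prove nothing about Diophantine $\alpha$, for which the full limit is expected to exist.

As in the work of Rudnick, Sarnak and Zaharescu \cite{RSZ01} on $n^2\alpha$ modulo one, the subsequence comes from rational approximations. Here the rational model is itself degenerate: its eigenvalues are norms of Gaussian integers. We choose the energy at which the error of approximation spreads each multiple eigenvalue over an interval slightly longer than its multiplicity. Positions inside such a cluster are governed by signed sums of angles of Gaussian primes, and we show that overlapping clusters behave independently whatever their large prime factors are. Since the series for $F$ converges only conditionally, we must also control the spectrum at every longer scale.

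\section{A sum over signs}

Let $\T=\R/2\pi\Z$, with its probability measure. Let $\theta_1,\dots,\theta_k$ be independent and uniform on $\T$, and write $\eps\cdot\theta=\sum_j\eps_j\theta_j$ for $\eps\in\{\pm1\}^k$. Kurlberg and Lester \cite{KL21} used these sums as a model for the lattice points on one circle. We need estimates whose failure probability is an arbitrary power of $2^{-k}$.

\begin{proposition}\label{signs}
For every $A\ge1$ there is $\gamma=\gamma(A)>0$ such that the following hold for all $\delta>0$ and $k\ge k_0(A,\delta)$.
\begin{enumerate}
\item If $\mathcal E\subset\{\pm1\}^k$ and $g:\T\to[-1,1]$ is measurable, then
\[
\PP\bigg(\Big|\sum_{\eps\in\mathcal E}g(\eps\cdot\theta)-|\mathcal E|\int_\T g\Big|>2^{(1-\gamma)k}\bigg)\le2^{-Ak}.
\]
\item With probability at least $1-2^{-Ak}$, no arc of length $2^{-k}$ contains $\eps\cdot\theta$ for more than $2^{\delta k}$ values of $\eps$.
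\end{enumerate}
\end{proposition}

\begin{proof}
We take moments of even order $q$. Regard a tuple $\eps^{(1)},\dots,\eps^{(q)}$ as the rows of a $q\times k$ matrix, and let $V\subset\R^q$ be the span of its columns. There are at most $2^{2^q}$ possibilities for $V$.

(1) Put $h=g-\int g$ and consider $\EE\prod_ih(\eps^{(i)}\cdot\theta)$. If one row is not in the span of the others, there is $v\in\Z^k$ orthogonal to all the rows except that one. Replacing $\theta$ by $\theta+uv$ and averaging over $u\in\T$ shows that the expectation vanishes.

Otherwise every row occurs in a linear relation, so $V^\perp$ contains a vector with no zero coordinate. By the Littlewood--Offord bound of Erd\H os \cite{E45}, at most $\binom q{q/2}\le2^q/\sqrt q$ sign vectors are orthogonal to such a vector. This bounds the number of choices for each column, and therefore
\[
\EE\Big(\sum_{\eps\in\mathcal E}h(\eps\cdot\theta)\Big)^q\ll_q2^{qk}q^{-k/2}.
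\]
Apply Markov's inequality with $q\ge4^{A+2}$ and $\gamma=1/q$.

(2) A subspace of dimension $s$ contains at most $2^s$ sign vectors, so there are $O_q(2^{sk})$ matrices of rank $s$. Linearly independent rows give independent uniform angles. Hence the number of $\eps\cdot\theta$ in a given arc of length $2^{1-k}$ has $q$-th moment $O_q(1)$. Take $q$ large in terms of $A$ and $\delta$, and use Markov's inequality for $O(2^k)$ overlapping arcs.
\end{proof}

\section{Point count on circles}

Fix an integer $M\ge1$, on which implied constants may depend. The letter $c$ denotes a class in $\Z[i]/M\Z[i]$, and $\sigma=\pi/M^2$. Let $r(N)$ be the number of $z\in\Z[i]$ with $|z|^2=N$, and let $r_c(N)$ count those in the class $c$. For large $X$ put
\begin{gather*}
\ell=\log\log X,\qquad L=L(X)=2^\ell\exp(\ell^{4/5}),\qquad R=2^{\ell+\ell^{3/4}},\\
y_0=\exp(\ell^3),\qquad y_1=X^{1/\ell^2}.
\end{gather*}
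We write $O(\ell^{-\infty})$ for a quantity that is $O_A(\ell^{-A})$ for every $A$. For instance, $R/L=O(\ell^{-\infty})$.

We use the prime number theorem of Kubilius \cite{Ku52} and Mitsui \cite{M56}. There are $C_M,\gamma_0>0$ such that, for $c$ invertible and uniformly in arcs $I\subset\T$,
\begin{equation}\label{pnt}
\#\{\varpi\in c\text{ prime}:|\varpi|^2\le x,\ \arg\varpi\in I\}=C_M|I|\operatorname{Li}(x)+O\big(xe^{-\gamma_0\sqrt{\log x}}\big).
\end{equation}

For $N=|z|^2>0$, let $\Omega(N)$ be the number of Gaussian prime factors of $z$, with multiplicity. Let $d(N)$ be the product of the primes $p\equiv1\pmod4$ with $y_0<p\le y_1$ and $p\,\|\,N$, and let $k(N)$ be their number.

\begin{definition}
A norm $N$ is \emph{good} if $0<N\le\ell X$ and
\[
\ell-\ell^{3/4}\le k(N)\le\Omega(N)\le\ell+\ell^{3/4}.
\]
\end{definition}

For good $N$ we have $2^{k(N)}\le r(N)\le4R$. Thus $2^{k(N)}$ and $r(N)$ are both $L^{1+o(1)}$. Also $d(N)\le X^{2/\ell}$.

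\begin{lemma}\label{good}
The number of $z$ with $|z|^2\le\ell X$ whose norm is not good is $O(X\ell^{-\infty})$.
\end{lemma}

\begin{proof}
For $1/2\le s\le3/2$, let $g(N)$ be $\frac14r(N)s^{\Omega(N)}$ or $\frac14r(N)s^{k(N)}$. Then $g$ is multiplicative and $0\le g(p^j)\le(j+1)(3/2)^j$. For such functions \cite[Theorem 01]{HT88} gives, with $x=\ell X$,
\[
\sum_{N\le x}g(N)\ll\frac x{\log x}\exp\Big(\sum_{p\le x}\frac{g(p)}p\Big)\ll x\exp\big((s-1)\ell+O(\log\ell)\big).
\]
Markov's inequality with $s=1\pm\ell^{-1/4}$ bounds the number in question by $x\exp(-\ell^{1/2}/3)$.
\end{proof}

For an integer $H$ put
\[
U_c(x)=\frac1H\sum_{x<N\le x+H}r_c(N),
\]
and let $U_c^*$ be the same sum restricted to good $N$.

\begin{lemma}\label{variance}
For $2\le H\le X^{1/3}$,
\[
\frac1X\int_0^{3X}|U_c-\sigma|^2\,dx\ll\frac{\log X}H.
\]
For $H=\lfloor L\ell^{-20}\rfloor$, the same mean square with $U_c^*$ in place of $U_c$ is $O(\ell^{-\infty})$.
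\end{lemma}

\begin{proof}
Put $W(x)=e^{-x/X}$. We first show, by the circle method, that
\begin{equation}\label{off}
\sum_{N\ne N'}r_c(N)r_c(N')W(N)W(N')\frac{(H-|N-N'|)_+}{H^2}=\frac{\sigma^2X}2+O\Big(\frac{X\log H}H\Big).
\end{equation}
With $e(u)=e^{2\pi iu}$, the left side is $\int_0^1|\Theta|^2(\Phi-1/H)\,du$, where
\[
\Theta(u)=\sum_Nr_c(N)W(N)e(Nu),\qquad\Phi(u)=\Big(\frac{\sin\pi Hu}{H\sin\pi u}\Big)^2.
\]
The function $\Phi$ has mean $1/H$, derivative $O(H)$ and total variation $O(1)$. In particular, the sum of $\Phi-1/H$ over any coset of a finite subgroup of $\R/\Z$ is $O(1)$.

Use the Farey dissection of order $Q=\lfloor\sqrt X\rfloor$. On the arc around $a/q$ write $u=a/q+\zeta$ and $s=1/X-2\pi i\zeta$. Poisson summation gives
\[
\Theta(u)=\frac\sigma{q^2s}\sum_{v\in\Z^2}G_v\exp\Big(-\frac{\pi^2|v|^2}{M^2q^2s}\Big),\qquad G_v=\sum_{\substack{z\bmod Mq\\z\in c}}e\Big(\frac{a|z|^2}q+\frac{v\cdot z}{Mq}\Big).
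\]
Each $G_v$ is a product of two quadratic Gauss sums. On squaring one of them, only shifts $h$ with $q\mid2M^2h$ survive. Thus $G_v\ll q$, and $g(a,q)=|G_0|^2/q^2$ depends on $a$ only modulo $(q,2M^2)$. On the arc, $\operatorname{Re}(1/(q^2s))=1/(Xq^2|s|^2)\gg1$, so that
\[
|\Theta(u)|^2=\frac{\sigma^2g(a,q)}{q^2|s|^2}+O(X).
\]
The error term contributes $O(X/H)$. Replacing $\Phi(u)$ by $\Phi(a/q)$ costs $O(H\log^2X)$ in total. The integral of $|s|^{-2}$ over the arc is $X/2+O(qQ)$, and this last error contributes $\ll\sum_{q\le Q}(Q/q)(1+q/H)\ll X/H$. We are left with
\[
\frac{\sigma^2X}2\sum_{q\le Q}\frac1{q^2}\sum_{\substack{a\bmod q\\(a,q)=1}}g(a,q)\Big(\Phi\Big(\frac aq\Big)-\frac1H\Big).
\]
The inner sum is $1-1/H$ for $q=1$, and $O(q^2/H^2+q/H)$ for $2\le q\le H$. For $q>H$ it is $O(\tau(q))$, since fixing $a$ modulo $(q,2M^2)$ and using M\"obius inversion reduces it to $O(\tau(q))$ sums over cosets. This proves \eqref{off}.

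Now let $0\le b\le r_c$ and $B(x)=H^{-1}\sum_{x<N\le x+H}b(N)W(N)$. Expand the square below, bound the off-diagonal terms by \eqref{off}, and use $\sum r_cW^2=\sigma X/2+O(\sqrt X)$. This yields
\[
\int_0^\infty(B-\sigma W)^2dx\ll\frac1H\sum b^2W^2+\sum(r_c-b)W^2+\frac{X\log H}H.
\]
For the first claim take $b=r_c$ and use $\sum_{N\le x}r(N)^2\ll x\log x$. For the second, let $b$ be $r_c$ restricted to good norms, and use $b\le4R$ and Lemma \ref{good}. The weight can be removed because $W(N)=W(x)(1+O(H/X))$ in $B(x)$, and $W\asymp1$ on $[0,3X]$.
\end{proof}

\begin{lemma}\label{same}
Let $\delta\ge1/L$. The number of pairs $z\ne z'$ with the same good norm and $|\arg(z/z')|\le\delta$ is $O(\delta LX\ell^{-\infty})$.
\end{lemma}

\begin{proof}
It suffices to obtain the bound $O(\delta RX\ell^5)$, which is trivial for $\delta\ge1$. Removing a greatest common divisor, write $z=uv$ and $z'=\iota u\bar v$ with $\iota$ a unit. Then $\arg v$ is within $\delta/2$ of a multiple of $\pi/4$, but is not equal to it.

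Suppose that $v$ has a prime factor $\varpi$ of norm greater than $y_0$, and write $z=\varpi z_0$, $v=\varpi v_0$. Given $z_0$, there are at most $4R$ choices for its divisor $v_0$. Then $\varpi$ lies in $O(1)$ sectors of angle $\delta$ and has norm at most $x=\ell X/|z_0|^2$, where $x>y_0$. By \eqref{pnt} there are $O(\delta x/\log x)$ choices for $\varpi$. Summing over $z_0$ gives $O(\delta RX\ell^2)$.

Otherwise $|v|^2\le y_0^{2\ell}$. The admissible $v$ with $|v|\le t$ lie on $O(\delta t)$ lattice lines parallel to, and distinct from, the axes and diagonals. Hence they number $O(\delta t^2)$. Each $v$ allows $O(\ell X/|v|^2)$ values of $u$, for a total of $O(\delta X\ell^5)$.
\end{proof}

\section{A convergence theorem}

Let $\beta$ be real, with $|\beta|X\asymp L$, and put
\[
\Lambda(z)=|z|^2+\beta(\operatorname{Re}z)^2=|z|^2(1+\beta\cos^2\arg z).
\]
Let $\mathcal Q$ be the set of Gaussian integers in the open first quadrant. In this section $\EE$ is the average over $E\in[X,2X]$.

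Fix a smooth even $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The function $v_T(s)=(\chi(s/2T)-\chi(s/T))/s$ is odd and supported in $T\le|s|\le4T$, and
\begin{equation}\label{dyadic}
\frac1s=\frac{\chi(s/K)}s+\sum_{j\ge0}v_{2^jK}(s).
\end{equation}

\begin{theorem}\label{conv}
As $X\to\infty$, the following hold.
\begin{enumerate}
\item The point process $\{(\Lambda(z)-E,\ \arg z,\ z\bmod M):z\in\mathcal Q\}$ converges in law to the Poisson process on $\R\times[0,\pi/2]\times\Z[i]/M\Z[i]$ with intensity $\sigma\,ds\,d\theta/2\pi$ in each class. It is asymptotically independent of $E/X$.
\item Fix a real function $w$ on $\Z[i]/M\Z[i]$ with $w(z)=w(-z)=w(\bar z)$. Put $\rho_w=\frac\sigma4(1+\beta)^{-1/2}\sum_cw(c)$ and
\[
Y_T(E)=\sum_{z\in\mathcal Q}w(z)v_T(\Lambda(z)-E)-\rho_w\int_0^\infty v_T(x-E)\,dx.
\]
Then $\sum_{j\ge0}\EE|Y_{2^jK}|\ll K^{-1/2}+o(1)$, uniformly for $K\ge1$.
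\end{enumerate}
\end{theorem}

Put $\eta=\ell^{-2}$ and $D=\ell^2L$. For $1\le T\le\ell L$, a \emph{test function of scale $T$} is a smooth real function $\phi(s,\theta,c)$, supported in $|s|\ll T$, $\eta\le\theta\le\pi/2-\eta$, such that
\[
\phi\ll1/T,\qquad\partial_s\phi\ll1,\qquad\partial_\theta\phi\ll1/(\eta T).
\]
For good $N$ we define
\begin{align*}
J_N(E)=J_N[\phi](E)&=\sum_{|z|^2=N}\phi(\Lambda(z)-E,\arg z,z),\\
\bar J_N(E)&=\sum_{|z|^2=N}\int_0^{2\pi}\phi\big(N(1+\beta\cos^2\theta)-E,\theta,z\big)\frac{d\theta}{2\pi}.
\end{align*}
Sums involving $J_N$ or $\bar J_N$ run over good norms only. For $E\in[X,2X]$, both functions vanish unless $|N-E|\le D$. We will often use the following observation: if $|B|\asymp L$, the $\theta\in[\eta,\pi/2-\eta]$ for which $B\cos^2\theta$ lies in a given interval of length $O(T)$ form an arc of length $O(T/(\eta L))$. In particular,
\begin{equation}\label{small}
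\bar J_N\ll R/(\eta L)=O(\ell^{-\infty}).
\end{equation}

We reduce Theorem \ref{conv} to two lemmas. The first evaluates the sum of the $\bar J_N$, and the second replaces $J_N$ by $\bar J_N$ inside a product. Put
\[
m(\phi)=\sigma\sum_c\iint\phi(s,\theta,c)\,ds\,\frac{d\theta}{2\pi},\qquad\mathcal D(E)=\frac1L\sum_c\int_{|x-E|\le4D}|U_c^*(x)-\sigma|\,dx,
\]
where $H=\lfloor L\ell^{-20}\rfloor$. By Lemma \ref{variance}, $\EE\mathcal D=O(\ell^{-\infty})$.

\begin{lemma}\label{mean}
If $E,E'\in[X,2X]$ and $|E-E'|\le D$, then
\[
\sum_N\bar J_N(E')=m(\phi)+O\big(\ell^2\mathcal D(E)+\ell^{-12}\big).
\]
\end{lemma}

\begin{lemma}\label{replace}
Fix $r\ge0$. There is $\gamma_r>0$ such that, for any test functions $\phi_0,\dots,\phi_r$, all but $O(XL^{-6})$ good norms $N_0$ have the following property. If $N_1,\dots,N_r$ are good norms different from $N_0$, though not necessarily from each other, if each $Z_i$ is $J_{N_i}[\phi_i]$ or $\bar J_{N_i}[\phi_i]$, and if $\Delta\subset[X,2X]$ is an interval, then
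\[
\int_\Delta\big(J_{N_0}[\phi_0]-\bar J_{N_0}[\phi_0]\big)Z_1\cdots Z_r\,dE\ll L^{1-\gamma_r}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{mean}]
The sum equals $\sum_c\sum_{N\text{ good}}r_c(N)G_c(N)$, where
\[
G_c(x)=\int\phi\big(x(1+\beta\cos^2\theta)-E',\theta,c\big)\frac{d\theta}{2\pi}=\int\frac{\phi(s,\theta,c)\,ds}{2\pi|\beta|x\sin2\theta}.
\]
In the last integral $\theta$ is the function of $s$ and $x$ defined by $s=x(1+\beta\cos^2\theta)-E'$, and $\partial_x\theta\ll1/(\eta L)$. Hence $G_c\ll\ell^2/L$ and $G_c'\ll\ell^6/L^2$. Moreover,
\begin{equation}\label{mass}
\sum_{\substack{N\text{ good}\\|N-E|\le3D}}r(N)\ll D+L\mathcal D(E).
\end{equation}
We may therefore replace the sum over $N$ by $\int U_c^*G_c\,dx$, with error $O(\ell^{-14}(\ell^2+\mathcal D))$. Replacing $U_c^*$ by $\sigma$ costs $O(\ell^2\mathcal D)$. Finally, $\sigma\sum_c\int G_c\,dx=m(\phi)+O(|\beta|)$.
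\end{proof}

\begin{proof}[Proof of Lemma \ref{replace}]
We may assume that $N_i\in[X/2,3X]$ and that $h_i=N_i-N_0$ satisfies $|h_i|\le2D$. There are $L^{O_r(1)}$ choices for the $h_i$, and we fix one.

Choose a Gaussian prime above each $p\equiv1\pmod4$. Let $\varpi_1,\dots,\varpi_k$ be those above the prime factors of $d(N_i)$, with arguments $\theta_1,\dots,\theta_k$. Every $z$ of norm $N_i$ is uniquely of the form $u\varpi_\eps$, where $|u|^2=N_i/d(N_i)$, and $\varpi_\eps$ is the product over $j$ of $\varpi_j$ or $\bar\varpi_j$, according to the sign of $\eps_j$. There are $r(N_i)/2^k=L^{o(1)}$ values of $u$. Thus $J_{N_i}(N_0+x)$ is a sum of $L^{o(1)}$ functions
\[
O_i(x)=\sum_{\eps\in\{\pm1\}^k}\phi_i\big(h_i+B_i\cos^2(t_i+\eps\cdot\theta)-x,\ t_i+\eps\cdot\theta,\ c_i\varpi_\eps\big),
\]
with $B_i=\beta N_i$, $t_i=\arg u$ and $c_i=u\bmod M$. Likewise $\bar J_{N_i}(N_0+x)$ is the sum of their averages $\bar O_i$ over $t_i\in\T$. It is enough to prove that
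\begin{equation}\label{orbit}
\int_\Delta(O_0-\bar O_0)O_1^*\cdots O_r^*\,dx\ll L^{1-2\gamma_r},\qquad O_i^*\in\{O_i,\bar O_i\},
\end{equation}
for \emph{all} $t_i$, $c_i$, all $|B_i|\asymp L$ and all intervals $\Delta\subset[-D,D]$. This property depends only on the lists of primes $\varpi_j$, one list for each distinct $h_i$.

We first test it on random lists of given lengths $k\in[\ell-\ell^{3/4},\ell+\ell^{3/4}]$. Draw all entries independently from the split primes with $y_0<|\varpi|^2\le y_1$, giving $\varpi$ probability $|\varpi|^{-2}/S$, where $S=\sum|\varpi|^{-2}\le4\ell$. We claim that for each $A$ there is $\gamma_r>0$ for which the property fails with probability $O(L^{-A})$.

Condition on the classes of all the entries modulo $M$. By \eqref{pnt} and partial summation, the distribution function of each angle is within $O(e^{-\gamma_0\ell^{3/2}/2})$ of the uniform one. So the angles can be coupled with independent uniform angles to an accuracy better than any power of $1/L$. The left side of \eqref{orbit} is Lipschitz, with constant $L^{O_r(1)}$, in the angles, the $t_i$, the $B_i$ and the endpoints of $\Delta$. We may thus take the angles to be uniform, and restrict the other parameters to a net of $L^{O_r(1)}$ points.

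Take $A'$ large in terms of $A$ and $r$, let $\gamma=\gamma(A')$ be as in Proposition \ref{signs}, and put $\delta=\gamma/(8r+8)$. By part (2) of that proposition and the observation preceding \eqref{small}, outside an event of probability $O(L^{-A})$ we have $|O_i^*|\le L^{2\delta}$ for all $i\ge1$ and all values of the parameters. Condition on lists with $h_i\ne0$ for which this holds. The list with $h_0=0$ is still random. At a point of the net put
\[
g_c(\vartheta)=\int_\Delta\phi_0\big(B_0\cos^2(t_0+\vartheta)-x,\ t_0+\vartheta,\ c\big)O_1^*\cdots O_r^*\,dx\ll L^{2r\delta}
\]
and $\mathcal E_c=\{\eps:c_0\varpi_\eps=c\}$. Both are determined by the conditioning, and the left side of \eqref{orbit} equals
\[
\sum_c\bigg(\sum_{\eps\in\mathcal E_c}g_c(\eps\cdot\theta)-|\mathcal E_c|\int_\T g_c\bigg).
\]
By Proposition \ref{signs}(1) this is $O(L^{1-\gamma/2})$, except with probability $L^{-A'+o(1)}$. A union bound over the net proves the claim, with $\gamma_r=\gamma/4$.

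We return to the integers. For distinct $h_i$ the numbers $d(N_i)$ are coprime, since $y_0>4D$, and their product $d$ is at most $X$. Prescribed values of these numbers therefore occur for at most $4X/d$ integers $N_0\le3X$. A set of $k$ primes can be listed in $k!$ ways. Summing over the lengths of the lists, we find that the number of $N_0$ for which the property fails is
\[
\ll XL^{-A}\Big(\sum_{k\ge0}\frac{S^k}{k!}\Big)^{r+1}\le XL^{6(r+1)-A}.
\]
For $A$ large in terms of $r$, the sum of this over the $h_i$ is $O(XL^{-6})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
(1) Fix a smooth $\phi$ with $0\le\phi\le1$, compactly supported in $s\in\R$ and $0<\theta<\pi/2$. Both $\phi$ and $\phi^2$ are test functions of scale $1$. We show that
\begin{equation}\label{laplace}
\EE\prod_z\big(1-\phi(\Lambda(z)-E,\arg z,z)\big)\longrightarrow e^{-m(\phi)}.
\end{equation}
By Lemma \ref{good} we may keep only the good norms. Write the product over $|z|^2=N$ as $1-I_N$. Then $0\le I_N\le1$ and
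\[
0\le J_N-I_N\le J_N^2-J_N[\phi^2].
\]
The right side is a sum over pairs $z\ne z'$ of norm $N$. By Lemma \ref{same}, its sum over $N$ has mean $o(1)$.

Fix $r_0$, and divide $[X,2X]$ into blocks of length between $L$ and $2L$. Call a block regular if it contains a point with $\mathcal D(E)\le\ell^{-10}$, and is at distance more than $D$ from all the exceptional norms of Lemma \ref{replace} for $r\le r_0$ and $\phi_i\in\{\phi,\phi^2\}$. The other blocks have total length $o(X)$. By \eqref{mass}, only $L^{o(1)}$ good norms lie within $D$ of a regular block.

Let $\langle\cdot\rangle$ be the average over a regular block, let $1\le r\le r_0$, and let a star denote summation over distinct $N_1,\dots,N_r$. Replace the factors one at a time by Lemma \ref{replace}, and then use \eqref{small} and Lemma \ref{mean}. This gives
\[
\Big\langle\sum\nolimits^*J_{N_1}\cdots J_{N_r}\Big\rangle=\Big\langle\sum\nolimits^*\bar J_{N_1}\cdots\bar J_{N_r}\Big\rangle+o(1)=m(\phi)^r+o(1).
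\]
Changing every $J$ to $I$ decreases the left side by at most
\[
r\Big\langle\sum\nolimits^*\big(J_{N_1}^2-J_{N_1}[\phi^2]\big)J_{N_2}\cdots J_{N_r}\Big\rangle\ll\Big\langle\sum_N\big(J_N^2-J_N[\phi^2]\big)\Big\rangle+o(1),
\]
where we have applied the same two lemmas to $J_{N_2},\dots,J_{N_r}$. On average over the regular blocks this is $o(1)$. Bonferroni's inequalities for $\prod(1-I_N)$ now give \eqref{laplace} on letting $r_0\to\infty$.

The argument applies unchanged when $E/X$ is restricted to a fixed subinterval of $[1,2]$, which gives the independence. Finally, the expected number of points with $s$ bounded and $\arg z$ within $\delta$ of an axis is $O(\delta)+o(1)$, so the convergence extends to the closed interval $[0,\pi/2]$.

(2) There are three ranges of $T$. Suppose first that $T\le\ell L$. Take $\phi=w(c)v_T(s)\psi(\theta)$, where $\psi$ is a smooth cutoff supported in $[\eta,\pi/2-\eta]$ and equal to $1$ on $[2\eta,\pi/2-2\eta]$. Since $v_T$ is odd, $m(\phi)=0$ and the integral in $Y_T$ vanishes. Lemmas \ref{good} and \ref{mean} give
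\[
\EE\Big|Y_T-\sum_N(J_N-\bar J_N)\Big|\ll\ell^{-2}.
\]
We estimate the mean square of the last sum. By Lemma \ref{same} with $\delta\asymp T/(\eta L)$, and by \eqref{small}, the terms with $N=N'$ contribute $O(1/T+\ell^{-\infty})$. For the others, Lemma \ref{variance} and the Cauchy--Schwarz inequality show that $\sum r(N)r(N')\ll XD$, the sum being over the relevant good pairs, all of which have $|N-N'|\le2D$. So there are at most $XL^{-1+o(1)}$ such pairs. By Lemma \ref{replace} they contribute $O(L^{-\gamma_1+o(1)})$, apart from the exceptional norms, which contribute $O(L^{-6}D^2R^2)$. Hence $\EE|Y_T|\ll T^{-1/2}+\ell^{-2}$. This range contains $O(\ell)$ dyadic values of $T$, so its total is $O(K^{-1/2}+\ell^{-1})$.

Next let $\ell L<T\le X/10$. Replacing $\Lambda(z)$ by $|z|^2$ costs $O(L/T)$ in mean. The symmetry of $w$ then turns $Y_T$ into $\frac14\sum_cw(c)\sum_Nr_c(N)v_T(N-E)$, up to a mean error $O(X^{-1/2})$ from the axes. The inner sum is
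\[
\int(U_c(x)-\sigma)v_T(x-E)\,dx,
\]
up to a mean error $O(H/T)$. If $T\le L^6$, discard the norms that are not good and use the second part of Lemma \ref{variance}; this gives $\EE|Y_T|\ll L/T+\ell^{-2}$. If $T>L^6$, use the first part with $H=\lfloor T^{1/3}\rfloor$; this gives $\EE|Y_T|\ll T^{-1/6}(\log X)^{1/2}$. Since $L\ge(\log X)^{\log2}$ and $\log2>1/2$, the total over this range is $o(1)$.

Finally, $\sum_{z\in\mathcal Q,\,\Lambda(z)\le x}w(z)=\rho_wx+O(\sqrt x+1)$. For $T>X/10$, partial summation therefore gives $Y_T\ll T^{-1/2}$.
\end{proof}

\section{A sufficient condition for the intermediate law}

We now show that the intermediate law appears whenever $\alpha$ is at the right distance from the square of a rational number. Theorem \ref{main} will follow by a category argument. With $\operatorname{dist}$ the L\'evy metric, put
\[
d_j(\mathcal N,\alpha,\xi)=\sup_{|\kappa|\le j}\operatorname{dist}\big(\mu(\mathcal N,\alpha,\xi,\kappa),P_{\xi,\kappa}\big).
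\]

\begin{theorem}\label{near}
Fix positive integers $a,b,j$. Let $\mathcal N\to\infty$ and $\alpha=(a/b)^2(1+\beta)$, where $|\beta|\asymp L(\mathcal N)/\mathcal N$. Then
\begin{enumerate}
\item $d_j(\mathcal N,\alpha,\xi)\to0$ for every rational $\xi\in(0,1)^2$;
\item $\int_{(0,1)^2}d_j(\mathcal N,\alpha,\xi)\,d\xi\to0$.
\end{enumerate}
\end{theorem}

The proof needs a lemma that passes from the poles of $F$ to its levels. From now on $\lambda$ is uniform in $[X,2X]$, $t_{mn}=\rho(\lambda_{mn}-\lambda)$, the parameters $T$ and $K$ are powers of $2$, and
\[
Y_T(\lambda)=\sum_{m,n}w_{mn}v_T(\lambda_{mn}-\lambda)-\rho\int_0^\infty v_T(x-\lambda)\,dx.
\]

\begin{lemma}\label{zeros}
Let $X\to\infty$ and $\kappa\to\kappa_0$, while $\alpha$ and $\xi$ vary in compact sets and $\nu_\xi$ stays fixed. Assume that
\begin{enumerate}
\item[(a)] $\{(t_{mn},w_{mn}):w_{mn}>0\}$ converges in law, on $\R\times[0,4]$, to $\{(t_j,w_j):w_j>0\}$;
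\item[(b)] $\lim_{K\to\infty}\limsup_{X\to\infty}\sum_{T\ge K}\EE|Y_T|=0$;
\item[(c)] $F$ has at most $(p_\xi+o(1))\rho X$ poles in $[X,2X]$.
\end{enumerate}
Then there are $(p_\xi+o(1))\rho X$ levels in $[X,2X]$, and the distribution of their spacings, multiplied by $\rho$, tends to $P_{\xi,\kappa_0}$.
\end{lemma}

\begin{proof}
Fix $s>0$ and write
\[
F(\lambda+t/\rho)=\sum_{m,n}\frac{w_{mn}\,\chi(t_{mn}/(\rho K))}{t_{mn}-t}+\mathcal R_K(t).
\]
By \eqref{dyadic}, \eqref{weyl} and partial summation, $\mathcal R_K(0)=\rho^{-1}\sum_{T\ge K}Y_T(\lambda)$. Here we use that the principal value of $\int_0^Bdx/(x-\lambda)$ is $\log(B/\lambda)+o(1)$ as $B\to\infty$. Also, for large $K$,
\[
\EE|\mathcal R_K(s)-\mathcal R_K(0)|\ll\frac1X+\EE\sum_{|t_{mn}|\ge\rho K}t_{mn}^{-2}\ll\frac1X+\frac1K.
\]
Let $Z$ be the number of poles in $(\lambda,\lambda+s/\rho)$. Apply (a) to the truncated sums, and then let $K\to\infty$ using (b). We find that $(Z,F(\lambda),F(\lambda+s/\rho))$ converges in law to the corresponding triple for $f$. By monotonicity between the poles, the number of levels in $(\lambda,\lambda+s/\rho]$ is almost surely
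\[
Z+\mathbf 1_{F(\lambda+s/\rho)\ge\kappa}-\mathbf 1_{F(\lambda)\ge\kappa},
\]
and the same formula holds for $f$. The variables $f(0)$ and $f(s)$ have characteristic function $e^{-\pi|u|}$, by Campbell's formula, so they have no atoms. Hence the probability that the interval contains no level converges to the corresponding probability for $f$. By Palm's formula, the latter is $p_\xi\int(g-s)_+\,dP_{\xi,\kappa_0}(g)$.

Let $g_i$ be the spacings in $[X,2X]$, multiplied by $\rho$. By \eqref{weyl}, the gaps containing $X$ and $2X$ have length $O(\sqrt X)$. We have thus shown that for all $s>0$,
\[
\frac1{\rho X}\sum_i(g_i-s)_+\longrightarrow p_\xi\int(g-s)_+\,dP_{\xi,\kappa_0}(g).
\]
Both sides are convex in $s$, so the derivatives converge wherever the limit is differentiable. That is, $\#\{i:g_i>s\}/(\rho X)\to p_\xi P_{\xi,\kappa_0}((s,\infty))$ at all continuity points $s>0$. Since $P_{\xi,\kappa_0}$ has no atom at $0$, interlacing and (c) complete the proof.
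\end{proof}

\begin{proof}[Proof of Theorem \ref{near}]
It suffices to treat the levels in $[X,2X]$ for $X=2^{-i}\mathcal N/(p_\xi\rho)$ and each fixed $i\ge1$, because only $O(2^{-i}\mathcal N)$ levels lie lower. Uniformity in $|\kappa|\le j$ is automatic, as Lemma \ref{zeros} allows $\kappa$ to vary. For $z=am+ibn$ we have $\Lambda(z)=b^2\lambda_{mn}$, and we use Theorem \ref{conv} with $b^2X$ in place of $X$.

(1) Let $q$ be a common denominator of $\xi_1$ and $\xi_2$, and put $M=abq$. Define $w(am+ibn)=w_{mn}$ for $m,n\in\Z$, and $w=0$ elsewhere. This function is periodic modulo $M$ and has the required symmetries. The two parts of Theorem \ref{conv} give (a) and (b), and (c) follows by counting $(m,n)$ in residue classes modulo $q$.

(2) We may assume that $\xi_1$ and $\xi_2$ are irrational. Then $\nu_\xi$ does not depend on $\xi$, $p_\xi=1$, and (c) is clear. Take $M=ab$. For $\delta>0$ we will find sets $\Xi_X\subset[\delta,1-\delta]^2$ of measure $1-O(\delta)$ such that (a) and (b) hold for any choice of $\xi\in\Xi_X$. Lemma \ref{zeros} then gives convergence uniformly on $\Xi_X$, and hence in measure.

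For (a), fix a continuous compactly supported $h$ with $0\le h\le1$, and put $\Pi(\lambda,\xi)=\prod(1-h(t_{mn},w_{mn}))$. Let $\Pi_0$ be the mean of the same product for the limiting process. Take $\lambda$ and $\lambda'$ independent, and list the pairs $(m,n)$ that contribute to $\Pi(\lambda,\xi)$ and to $\Pi(\lambda',\xi)$. By Theorem \ref{conv}(1), in the limit their angles are independent and uniform, given $\lambda/X$, $\lambda'/X$ and the positions. The numbers $m/\sqrt X$ therefore have an absolutely continuous joint limit law, and so do the numbers $n/\sqrt X$. In particular, any fixed nontrivial linear relation among the $m$, or among the $n$, has probability $o(1)$.

By Weyl's criterion, for uniform $\xi$ all the numbers $m\xi_1$ and $n\xi_2$ are then asymptotically independent and uniform modulo one, given the positions. Consequently
\[
\int\EE\Pi\,d\xi\to\Pi_0,\qquad\int(\EE\Pi)^2\,d\xi\to\Pi_0^2,
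\]
so $\EE\Pi\to\Pi_0$ in measure. A diagonal argument over a countable dense family of $h$ gives sets of measure $1-o(1)$ on which (a) holds.

For (b), the terms with $T>X$ are $O_\delta(T^{-1/2})$ by \eqref{weyl}. For $T\le X$ write $Y_T=Y_T^0+Y_T'$, where
\[
Y_T'=\sum_{m,n}(w_{mn}-1)v_T(\lambda_{mn}-\lambda).
\]
Theorem \ref{conv}(2), with $w$ the indicator of $a\Z+ib\Z$, applies to $Y_T^0$. The functions $w_{mn}-1$ and $w_{m'n'}-1$ of $\xi$ are orthogonal unless $m=m'$ or $n=n'$. There are $O(X+\sqrt X\,T\log X)$ such pairs of indices whose eigenvalues are $O(X)$ and differ by $O(T)$. Each contributes $O(1/(XT))$, so
\[
\int\EE|Y_T'|^2\,d\xi\ll\frac1T+\frac{\log X}{\sqrt X}\ll T^{-1/3}.
\]
By Markov's inequality, $\sum_{T\le X}T^{1/12}\EE|Y_T'|\ll1/\delta$ outside a set of $\xi$ of measure $\delta$. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Enumerate the rational points of $(0,1)^2$ as $\xi^{(1)},\xi^{(2)},\dots$. Let $\mathcal U_j$ be the set of irrational $\alpha>0$ for which some $\mathcal N\ge j$ satisfies
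\[
\sum_{i\le j}d_j(\mathcal N,\alpha,\xi^{(i)})+\int d_j(\mathcal N,\alpha,\xi)\,d\xi<2^{-j}.
\]
At an irrational $\alpha$ the $\lambda_{mn}$ are distinct, so for each $\xi$ the first $\mathcal N+1$ levels depend continuously on $(\alpha,\kappa)$. By dominated convergence, $\mathcal U_j$ is open in the positive irrationals. By Theorem \ref{near} its closure contains every $(a/b)^2$, so it is dense. Hence $\bigcap_j\mathcal U_j$ is residual.

Let $\alpha$ belong to this intersection, and let $\mathcal N_j$ be a value of $\mathcal N$ provided by $\mathcal U_j$. Then $d_j(\mathcal N_j,\alpha,\xi)\to0$ for every rational $\xi$. Moreover, $\sum_jd_j(\mathcal N_j,\alpha,\xi)$ is integrable, so its terms tend to zero for almost every $\xi$. In both cases we obtain convergence for all $\kappa\in\R$.
\end{proof}

\end{document}
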